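\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PPs}{\mathbf{P}^{\star}}
\newcommand{\EEs}{\mathbf{E}^{\star}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ii}{\hat\imath}

\title{A short proof of strong consistency of likelihood estimators for
recurrent random walk in a finitely supported random environment}
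\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the estimation of a finitely supported environment law from
one path of a recurrent one-dimensional random walk in random environment.
Comets, Falconnet, Loukianov and Loukianova proved that the maximum likelihood
estimator and a pseudo-likelihood estimator converge in probability, using the
localization of the walk and the infinite valley. We give a short proof of
their result, which also yields almost sure convergence. It rests on one
inequality: the log-likelihood ratio, divided by the number of visited sites,
is asymptotically at most minus the Kullback--Leibler divergence between the
environment laws. Apart from recurrence, we use only classical facts about
independent random variables.
\end{abstract}

\section{Introduction}

Random walks in random environment (RWRE) go back to \citet{Chernov} and
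\citet{Temkin}. Their behaviour in dimension one is known in great detail, see
\citet{Zeitouni}. The inverse problem, which is to recover the law of the
environment from one trajectory, is more recent. This note concerns likelihood
methods for that problem when the walk is recurrent.

Fix an integer $d\ge2$. To a parameter $\theta=(\ab,\pb)$, made of points
$\ab=(a_1,\dots,a_d)$ of $(0,1)$ and a probability vector
$\pb=(p_1,\dots,p_d)$, we attach the law
\[
  \eta_\theta=\sum_{i=1}^d p_i\,\delta_{a_i}.
\]
The environment $\w=(\w_x)$ is an i.i.d.\ sequence with marginal
$\eta_\theta$. Given $\w$, the walk $X=(X_t)_{t\ge0}$ starts at $0$, always
steps from $0$ to $1$, and steps from $x\ge1$ to $x+1$ or $x-1$ with
probabilities $\w_x$ and $1-\w_x$. We write $P_\w$ for this \emph{quenched} law
and $\PP^\theta$ for the joint law of $(\w,X)$, whose second marginal is the
\emph{annealed} law. The walk on $\Z$ is treated in Remark~\ref{rema:Z}.

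\citet{AdEn} showed that one trajectory determines the environment law, and
built moment estimators. For transient walks, the maximum likelihood estimator
(MLE) was studied by \citet{CFLLM}, \citet{FLM} and \citet{FGL}. Nonparametric
estimators are due to \citet{DL} and \citet{HLM}.

For recurrent walks, \citet{CFLL} proved that the MLE and a maximum
pseudo-likelihood estimator (MPLE) converge in probability. Their proof, the
only one we know of, works at two scales. At scale $n$, the duration of the
observation, the log-likelihood has a limit in law which identifies $\ab$. This
step relies on the convergence of the occupation measure to the stationary law
in the infinite valley \citep{Golosov,GPS}. At scale $\log^2n$, a second term
identifies $\pb$. This step relies on the localization of the walk
\citep{Sinai}, on a Brownian approximation of the potential and on excursion
estimates.

We use a single scale, the number $R_n$ of visited sites, and we do not need
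its exact order. Two observations suffice. First, the walk makes only $o(R_n)$
steps from sites where it has not yet measured the environment well. Second,
the steps made from all the sites that carry a given value of the environment
form one Bernoulli sequence, so adjusting that value to the data raises the
log-likelihood by only $O(\log\log n)$, which is $o(R_n)$. Together they bound
the normalized log-likelihood ratio by minus the Kullback--Leibler divergence
between the environment laws. This divergence is infinite when the support is
wrong, and positive when the weights are wrong. Hence the same bound identifies
both $\ab$ and $\pb$.

Several ingredients are borrowed. Consistency follows from the bound as in
\citet{Wald}. Generating a chain from a list of successive exits at each state
is a standard device \citep{Billingsley,DF}, and these lists are the
``histories'' of \citet{AdEn}. Controlling a likelihood ratio by the law of the
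iterated logarithm is familiar from order selection \citep{HQ}. The comparison
\eqref{eq:sandwich} and the idea of discarding poorly visited sites come from
\citet{CFLL}. Those authors also announce, without proof, the almost sure
convergence of the empirical law of the estimated transition probabilities, a
statement close to our Lemma~\ref{lemm:bad}. A related lower bound on the
proportion of frequently visited sites appears in \citet{DL}. None of the
results of these papers on RWRE is assumed below.

Section~\ref{sect:results} defines the estimators and states the results.
Section~\ref{sect:support} proves the key bound and deals with the support.
Section~\ref{sect:weights} deals with the weights, and ends with the proofs of
the two observations above.

\section{Statistical setting, estimators and results}
\label{sect:results}

We observe $(X_t)_{0\le t\le n}$, $n\ge2$, under an unknown parameter
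$\ts=(\ab^\star,\pb^\star)$ in a compact set $\Theta\subset(0,1)^{2d}$. We
write $\PPs$ for $\PP^{\ts}$ and $\EEs$ for its expectation. The assumptions
are those of \citet{CFLL}.

\begin{assu}[Recurrence]\label{as:rec}
Every $\theta\in\Theta$ satisfies $p_i>0$ for all $i$ and
$\sum_i p_i\log\frac{1-a_i}{a_i}=0$.
\end{assu}

\begin{assu}[Identifiability]\label{as:id}
Every $\theta\in\Theta$ satisfies $0<a_1<\dots<a_d<1$.
\end{assu}

By compactness, there is $\eps_0>0$ such that $a_i$, $1-a_i$ and $p_i$ are all
at least $\eps_0$ on $\Theta$. Put $\rho_x=(1-\w_x)/\w_x$. Given $\w$, the walk
is a birth and death chain, recurrent if and only if
$\sum_x\rho_1\cdots\rho_x=\infty$. This holds $\PPs$-a.s., since the centred
random walk $\sum_{y\le x}\log\rho_y$ is nonnegative infinitely often. Thus,
$\PPs$-a.s., \emph{every site is visited infinitely often}.

Let $\xi_n^+(x)$ and $\xi_n^-(x)$ count the times $t<n$ at which $X_t=x$ and
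the next step is to the right, respectively to the left. Set
\[
  \xi_n(x)=\xi_n^+(x)+\xi_n^-(x),\qquad R_n=\max_{t<n}X_t .
\]
The positive sites with $\xi_n(x)\ge1$ are $1,\dots,R_n$, and $R_n\to\infty$
a.s. With
\[
  q_n(x,a)=\xi_n^+(x)\log a+\xi_n^-(x)\log(1-a),
\]
the annealed log-likelihood of the observed path is
\begin{equation}\label{eq:ell}
  \ell_n(\theta)=\sum_{x=1}^{R_n}\log\sum_{i=1}^d p_i\,\ee^{q_n(x,a_i)} .
\end{equation}

\begin{defi}
An MLE $\widehat\theta_n=(\widehat\ab_n,\widehat\pb_n)$ is a measurable
maximizer of $\ell_n$ over $\Theta$.
\end{defi}

The pseudo-likelihood assigns each site to the atom that fits it best. Let
$\Theta_\ab$ be the projection of $\Theta$ on the coordinates $\ab$, and put
\[
  L_n(\ab)=\frac1n\sum_{x=1}^{R_n}\max_i q_n(x,a_i).
\]
Let $\ii(\ab,n,x)$ be the smallest index that attains this maximum at $x$, and
let $R_n(\ab,i)$ be the number of sites $1\le x\le R_n$ with
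$\ii(\ab,n,x)=i$.

\begin{defi}
An MPLE $(\overline\ab_n,\overline\pb_n)$ consists of a measurable maximizer
$\overline\ab_n$ of $L_n$ over $\Theta_\ab$, and of the probability vector that
maximizes $\sum_iR_n(\overline\ab_n,i)\log p_i$, namely
\[
  \overline\pb_n=\big(R_n(\overline\ab_n,i)/R_n\big)_{1\le i\le d}.
\]
\end{defi}

The Kullback--Leibler divergence of $\eta_{\ts}$ with respect to $\eta_\theta$
is
\[
  D(\theta)=\sum_{j=1}^d p_j^\star
  \log\frac{p_j^\star}{\eta_\theta(\{a_j^\star\})}\in[0,\infty].
\]
Both laws have exactly $d$ atoms, listed in increasing order. Therefore
\begin{equation}\label{eq:D}
  D(\theta)<\infty\iff\ab=\ab^\star,
  \qquad\qquad
  D(\theta)=0\iff\theta=\ts .
\end{equation}
The key bound is the following.

\begin{prop}\label{prop:key}
Under Assumptions~\ref{as:rec} and~\ref{as:id}, there is an event $\Omega_0$ of
$\PPs$-probability one on which the following holds. Whenever $n\to\infty$
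along a subsequence and $\theta_n\to\theta$ in $\Theta$,
\[
  \limsup_n\frac{\ell_n(\theta_n)-\ell_n(\ts)}{R_n}\le-D(\theta).
\]
\end{prop}

The event $\Omega_0$ does not depend on the sequence $(\theta_n)$, which may
therefore be random. We deduce Theorems~2.4 and~2.5 of \citet{CFLL}, with
almost sure convergence in place of convergence in probability.

\begin{theo}\label{theo:support}
Under Assumptions~\ref{as:rec} and~\ref{as:id}, $\widehat\ab_n\to\ab^\star$ and
$\overline\ab_n\to\ab^\star$, $\PPs$-a.s.
\end{theo}

\begin{theo}\label{theo:weights}
Under Assumptions~\ref{as:rec} and~\ref{as:id}, $\widehat\pb_n\to\pb^\star$ and
$\overline\pb_n\to\pb^\star$, $\PPs$-a.s.
\end{theo}

\paragraph{Concluding remarks.}
The centring condition in Assumption~\ref{as:rec} is used only at $\ts$, so
$\Theta$ may also contain transient laws. We do not require $\ts$ to be an
interior point. On the other hand, our argument does not give the limit law of
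$L_n(\ab)$, which \citet{CFLL} obtain from the infinite valley.

In Section~4.3 of the arXiv version of that paper, $\widehat\pb_n$ is treated
through the inequality
$\ell_n(\widehat\theta_n)\ge\ell_n(\overline\ab_n,\overline\pb_n)$. The MPLE
need not belong to $\Theta$, so this inequality does not follow from the
definition of the MLE. We compare the MLE with $\ts$ only, which
Lemma~\ref{lemm:pool} below makes possible.

\section{Proof of consistency for the estimators of the support}
\label{sect:support}

We first state the two probabilistic lemmas that we need. Their proofs, in
Section~\ref{sect:lemmas}, are independent of what comes between. The rest of
the argument is deterministic.

\subsection{Types and good sites}

A site $x$ has \emph{type} $j$ if $\w_x=a_j^\star$. Let $\RR_{n,j}$ be the set
of sites of type $j$ in $\{1,\dots,R_n\}$. By the strong law of large numbers,
\begin{equation}\label{eq:lln}
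  |\RR_{n,j}|/R_n\longrightarrow p_j^\star\qquad\PPs\text{-a.s.}
\end{equation}
For $\delta\in(0,1)$, call a site $x\in\{1,\dots,R_n\}$ \emph{$\delta$-good} at
time $n$ if
\[
  \xi_n(x)\ge\frac1\delta
  \qquad\text{and}\qquad
  \Big|\frac{\xi_n^+(x)}{\xi_n(x)}-\w_x\Big|\le\delta .
\]
Let $\BB_n^\delta$ be the set of the other sites of $\{1,\dots,R_n\}$.

\begin{lemm}\label{lemm:bad}
For each $\delta\in(0,1)$, $\PPs$-a.s.,
\[
  |\BB_n^\delta|\le\sum_{x\in\BB_n^\delta}\xi_n(x)=o(R_n).
\]
\end{lemm}

\begin{lemm}\label{lemm:pool}
For each $j$, $\PPs$-a.s.,
\[
  \sup_{b\in(0,1)}\ \sum_{x\in\RR_{n,j}}
  \big[q_n(x,b)-q_n(x,a_j^\star)\big]=o(R_n).
\]
\end{lemm}

Let $\Omega_0$ be the event on which \eqref{eq:lln} and both lemmas hold for
all $j$ and all rational $\delta$. Until Section~\ref{sect:lemmas} we work on
$\Omega_0$ and take $\delta$ rational. The next lemma says that a good site
rejects a wrong value of the environment.

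\begin{lemm}\label{lemm:sep}
Let $b_n\to a_j^\star$ and $b_n'\to b'$ in $(0,1)$, with $b'\ne a_j^\star$.
There is $c>0$ such that, for all small $\delta$ and all large $n$,
\[
  q_n(x,b_n)-q_n(x,b_n')\ge c/\delta
  \qquad\text{for all }x\in\RR_{n,j}\setminus\BB_n^\delta .
\]
\end{lemm}

\begin{proof}
The left side equals $\xi_n(x)\,g\big(\xi_n^+(x)/\xi_n(x),b_n,b_n'\big)$, where
\begin{equation}\label{eq:g}
  g(u,v,v')=u\log\frac v{v'}+(1-u)\log\frac{1-v}{1-v'} .
\end{equation}
The value $g(a_j^\star,a_j^\star,b')$ is the divergence between two distinct
Bernoulli laws, so it is positive. By continuity, $g\ge c>0$ in a neighbourhood
of $(a_j^\star,a_j^\star,b')$. The claim follows from the definition of a good
site.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Write $a_{n,i},p_{n,i}$ for the coordinates of $\theta_n$ and $a_i,p_i$ for
those of $\theta$. Let $h_n(x)\le0$ be the term of index $x$ in the sum
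\eqref{eq:ell} for $\ell_n(\theta_n)$.

Fix a type $j$, and let $I=\{i:a_i\ne a_j^\star\}$. If $a_k=a_j^\star$ for some
$k$, which is then unique, put $(b_n,w_n)=(a_{n,k},p_{n,k})$. Otherwise put
$(b_n,w_n)=(a_j^\star,0)$. In both cases $b_n\to a_j^\star$,
$w_n\to\eta_\theta(\{a_j^\star\})$, and
\[
  h_n(x)-q_n(x,b_n)
  =\log\Big(w_n+\sum_{i\in I}p_{n,i}\,\ee^{q_n(x,a_{n,i})-q_n(x,b_n)}\Big).
\]
At any site, this quantity is at most
$-q_n(x,b_n)\le\xi_n(x)|\log\eps_0|$. At a $\delta$-good site of type $j$ it is
at most $\log(w_n+\ee^{-c/\delta})$, for $\delta$ small and $n$ large, by
Lemma~\ref{lemm:sep} applied to $b_n'=a_{n,i}$ for each $i\in I$. Hence
\[
  \sum_{x\in\RR_{n,j}}\big[h_n(x)-q_n(x,b_n)\big]
  \le|\RR_{n,j}\setminus\BB_n^\delta|\,\log\big(w_n+\ee^{-c/\delta}\big)
  +|\log\eps_0|\sum_{x\in\BB_n^\delta}\xi_n(x).
\]
By Lemma~\ref{lemm:pool}, we may replace $b_n$ by $a_j^\star$ on the left at
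the cost of adding $o(R_n)$ on the right. Divide by $R_n$, let $n\to\infty$
using \eqref{eq:lln} and Lemma~\ref{lemm:bad}, and then let $\delta\to0$. With
$\log0=-\infty$, we get
\begin{equation}\label{eq:upper}
  \limsup_n\frac1{R_n}\sum_{x\in\RR_{n,j}}\big[h_n(x)-q_n(x,a_j^\star)\big]
  \le p_j^\star\log\eta_\theta(\{a_j^\star\}).
\end{equation}
For $\ts$, we keep only the term $i=j$ of \eqref{eq:ell} at each site of type
$j$:
\begin{equation}\label{eq:lower}
  \ell_n(\ts)\ge\sum_{j=1}^d\ \sum_{x\in\RR_{n,j}}
  \big[q_n(x,a_j^\star)+\log p_j^\star\big].
\end{equation}
Summing \eqref{eq:upper} over $j$, and using \eqref{eq:lower} and
\eqref{eq:lln}, gives the proposition.\qed

\subsection{Proof of Theorem~\ref{theo:support}}

Since $p_i\ge\eps_0$ and $\sum_ip_i=1$, every $\theta=(\ab,\pb)\in\Theta$
satisfies
\begin{equation}\label{eq:sandwich}
  nL_n(\ab)+R_n\log\eps_0\le\ell_n(\theta)\le nL_n(\ab).
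\end{equation}
Let $\theta_n$ be either $\widehat\theta_n$, or any point of $\Theta$ with
first component $\overline\ab_n$. Then
\[
  \ell_n(\theta_n)-\ell_n(\ts)\ge R_n\log\eps_0 .
\]
In the first case the left side is nonnegative. In the second, use
\eqref{eq:sandwich} and $L_n(\overline\ab_n)\ge L_n(\ab^\star)$. By
Proposition~\ref{prop:key}, every limit point $\theta=(\ab,\pb)$ of
$(\theta_n)$ has $D(\theta)\le|\log\eps_0|$, so $\ab=\ab^\star$ by
\eqref{eq:D}. As $\Theta$ is compact, the theorem follows.\qed

\section{Proof of consistency for the estimators of the weights}
\label{sect:weights}

\subsection{Proof of Theorem~\ref{theo:weights}}

We start with $\overline\pb_n$. Since $\overline\ab_n\to\ab^\star$, we may
apply Lemma~\ref{lemm:sep} to $b_n=\overline a_{n,j}$ and
$b_n'=\overline a_{n,i}$, for every pair $i\ne j$. For a fixed small $\delta$
and all large $n$, it shows that $\ii(\overline\ab_n,n,x)$ is the type of $x$
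at every $\delta$-good site. Thus $R_n(\overline\ab_n,j)$ and $|\RR_{n,j}|$
differ by at most $|\BB_n^\delta|=o(R_n)$, and \eqref{eq:lln} gives
$\overline\pb_n\to\pb^\star$.

For the MLE we have $\ell_n(\widehat\theta_n)\ge\ell_n(\ts)$. By
Proposition~\ref{prop:key}, every limit point $\theta$ of $(\widehat\theta_n)$
has $D(\theta)=0$, so $\theta=\ts$ by \eqref{eq:D}. By compactness,
$\widehat\theta_n\to\ts$.\qed

\subsection{Proofs of the two probabilistic lemmas}
\label{sect:lemmas}

We use the strong law of large numbers and two classical facts on the partial
sums $S(k)$ of i.i.d.\ Bernoulli variables with mean $\alpha$. By the
inequality of \citet{Hoeffding}, the event $|S(k)/k-\alpha|>\delta$ has
probability at most $2\ee^{-2k\delta^2}$. By the law of the iterated logarithm
\citep{Khinchin}, $(S(k)-k\alpha)^2=O(k\log\log k)$ a.s.

\begin{proof}[Proof of Lemma~\ref{lemm:bad}]
Realize the walk as follows. Each site $x\ge1$ carries coins
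$Y_{x,1},Y_{x,2},\dots$. Given $\w$, all coins are independent and $Y_{x,k}$ is
Bernoulli with mean $\w_x$. The $k$-th step from $x$ is to the right if and
only if $Y_{x,k}=1$. The pairs $U_x=(\w_x,(Y_{x,k})_{k\ge1})$ are i.i.d. Put
\[
  \tau_x=\max\Big\{k\ge1:\ k<\frac1\delta\ \text{ or }\
  \Big|\frac{Y_{x,1}+\dots+Y_{x,k}}k-\w_x\Big|>\delta\Big\}.
\]
The $\tau_x$ are i.i.d., and
$\EEs\tau_1\le1/\delta+\sum_k2k\,\ee^{-2k\delta^2}<\infty$. If
$x\in\BB_n^\delta$, then $\xi_n(x)\le\tau_x$.

Fix $m\ge1$, and let $\zeta_x^m$ be the number of steps made from $x$ before
the first visit to $x+m$. If $x\le R_n-m$, then $\zeta_x^m\le\xi_n(x)$.
Therefore, once $R_n\ge m$,
\begin{equation}\label{eq:bad}
  \sum_{x\in\BB_n^\delta}\xi_n(x)
  \le\sum_{x=1}^{R_n}\tau_x\ind\{\zeta_x^m\le\tau_x\}
  +\sum_{R_n-m<x\le R_n}\tau_x .
\end{equation}
The last sum is $o(R_n)$ a.s., by the strong law for $(\tau_x)$.

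No coin at a site $\ge x$ is used before the first visit to $x$, or during an
excursion to the left of $x$, and each such excursion ends at $x$. So
$\zeta_x^m$ can be computed by starting the walk at $x$ and treating a left
step from $x$ as a step that stays at $x$. It follows that
$\tau_x\ind\{\zeta_x^m\le\tau_x\}$ is a function of $(U_x,\dots,U_{x+m-1})$,
the same function for every $x$. These variables are thus i.i.d.\ along each
residue class modulo $m$. The strong law and \eqref{eq:bad} give
\[
  \limsup_n\frac1{R_n}\sum_{x\in\BB_n^\delta}\xi_n(x)
  \le\EEs\big[\tau_1\ind\{\zeta_1^m\le\tau_1\}\big]\qquad\text{a.s.}
\]
Site $1$ is visited infinitely often, so $\zeta_1^m\to\infty$ a.s.\ as
$m\to\infty$. By dominated convergence, the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:pool}]
Put $\alpha=a_j^\star$. For almost every $\w$, the walk makes infinitely many
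steps from sites of type $j$. List the directions of these steps in
chronological order. By the strong Markov property under $P_\w$, they form an
i.i.d.\ Bernoulli sequence with mean $\alpha$. Let $S(k)$ count the right steps
among the first $k$ of them, and let $N=\sum_{x\in\RR_{n,j}}\xi_n(x)$. Then
$N\le n$ and $N\to\infty$. With $u=S(N)/N$ and $g$ as in \eqref{eq:g}, the sum
in the lemma equals $N\,g(u,b,\alpha)$. It vanishes at $b=\alpha$ and is
largest at $b=u$ (with $0\log0=0$). Using $\log t\le t-1$, we find
\[
  0\le\sup_bN\,g(u,b,\alpha)
  \le N\Big(\frac{u^2}\alpha+\frac{(1-u)^2}{1-\alpha}-1\Big)
  =\frac{(S(N)-N\alpha)^2}{N\alpha(1-\alpha)} .
\]
By the law of the iterated logarithm, this is $O(\log\log n)$ a.s.

It remains to see that $\log\log n=o(R_n)$. Whatever the past, the next $m$
steps all go to the right with probability at least $\eps_0^m$. Cutting the
first $n-1$ steps into blocks of length $m$, we get
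\[
  \PPs(R_n<m)\le(1-\eps_0^m)^{\lfloor(n-1)/m\rfloor}.
\]
For $m=\lceil\sqrt{\log n}\,\rceil$ the right side is at most
$\exp(-n^{1-o(1)})$, which is summable. By the Borel--Cantelli lemma, almost
surely $R_n\ge\sqrt{\log n}$ for all large $n$.
\end{proof}

\begin{rema}\label{rema:Z}
The results also hold for the walk on $\Z$, with $\{1,\dots,R_n\}$ replaced by
the interval $\{X_t:t<n\}$ and $R_n$ by its cardinality. Every site is again
visited infinitely often \citep{Solomon}, and \eqref{eq:lln} still holds. The
proof of Lemma~\ref{lemm:bad} applies as written to the positive sites and by
symmetry to the negative sites, while the origin contributes at most $\tau_0$.
The other proofs are unchanged.
\end{rema}

\end{document}
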